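\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\Wm}{\mathcal W_{\min}}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\sc Moduli of smoothness with general weights: when are they equivalent to $K$-functionals?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopotun, Leviatan and Shevchuk proved that their moduli of smoothness, and the averaged versions of these moduli, are equivalent to weighted $K$-functionals for the weights $(1-x^2)^{r/2}$. They later extended this to Jacobi weights with nonnegative exponents. For each $1\le p\le\infty$, we determine all weights for which the theorem holds, the difference being multiplied by the least value of the weight at its nodes. No doubling condition appears, and the class contains weights of arbitrarily fast decay. For $p<\infty$, no other way of weighting the difference enlarges the class. We also characterize the weights for which the averaged modulus alone can describe the $K$-functional. They include all Muckenhoupt weights and all Jacobi weights in $L_p$.
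\end{abstract}

\section{Motivation}

Let $\varphi(x):=\sqrt{1-x^2}$ and $\|\cdot\|_p:=\|\cdot\|_{L_p[-1,1]}$. The functional
\[
K_k(f,t^k)_{w,p}:=\inf_{g^{(k-1)}\in AC_{loc}(-1,1)}\bigl(\|w(f-g)\|_p+t^k\|w\varphi^kg^{(k)}\|_p\bigr)
\]
makes sense for any weight $w$, but it is hard to compute from its definition. For $w=\varphi^r$ and $1\le p\le\infty$, Kopotun, Leviatan and Shevchuk \cite[Theorem 2.7]{kls} showed that it is equivalent both to the supremum and to the mean, over the steps, of the norm of a single weighted $k$th difference. In \cite[Corollary 1.7]{kls2} they extended this to $w(x)=(1-x)^\alpha(1+x)^\beta$ with $\alpha,\beta\ge0$, and they also showed there that their modulus may be infinite if an exponent is negative. To our knowledge, this is the widest class of weights for which the theorem has been proved.

Other weights have been treated by other devices. The moduli of Ditzian and Totik \cite[Theorem 6.1.1]{dt}, for weights of power type, contain separate endpoint terms. So do those of Mastroianni and Notarangelo \cite{mn} for $\exp(-(1-x^2)^{-\alpha})$. Draganov and Ivanov \cite{di} handle power weights by first transforming the function, and Kopotun \cite{ko} works with local averages of a doubling weight. Each of these results starts from a prescribed class of weights.

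What does the theorem of \cite{kls} really require of the weight? We answer this by giving conditions that are necessary and sufficient.

\section{Introduction and definitions}

Let $1\le p\le\infty$ and $1/p+1/q=1$. A \emph{weight} is a Borel function $w:(-1,1)\to(0,\infty)$ such that $w\in L_p[-1,1]$ and $v:=1/w\in L_{q,loc}(-1,1)$. Thus $L_{w,p}:=\{f:\|wf\|_p<\infty\}$ contains the polynomials and consists of locally integrable functions. Outside $(-1,1)$ we put $w:=0$ and $v:=\infty$. For an interval $E$, denote
\[
w[E]:=\|w\|_{L_p(E)},\qquad v[E]:=\|v\|_{L_q(E)},
\]
and let
\[
V(y,s):=\min\{v[y-s,y],\,v[y,y+s]\}.
\]

Fix $k\in\mathbb N$. A \emph{window} is an interval $I=[a,b]\subset(-1,1)$. Its center is always denoted by $x$, and its \emph{nodes} are $x_i:=a+i|I|/k$, $0\le i\le k$. Put
\[
\Delta(f,I):=\sum_{i=0}^k(-1)^{k-i}\binom ki f(x_i),\qquad \delta(I):=\frac{|I|}{\varphi(x)},\qquad dI:=da\,db.
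\]
Let $I_{x,h}:=[x-kh\varphi(x)/2,\,x+kh\varphi(x)/2]$, and let $\Dom_{kh}$ be the set of $x$ for which this is a window.

\begin{definition}
A \emph{kernel} is a nonnegative Borel function $\W$ of the window. For $f\in L_{w,p}$, set
\[
\omega_k(f,t;\W)_p:=\sup_{0<h\le t}\|\W(I_{\cdot,h})\Delta(f,I_{\cdot,h})\|_{L_p(\Dom_{kh})}.
\]
For $p<\infty$, the averaged modulus is defined by
\begin{align*}
\omega_k^*(f,t;\W)_p^p&:=\frac1t\int_0^t\!\int_{\Dom_{kh}}|\W(I_{x,h})\Delta(f,I_{x,h})|^p\,dx\,dh\\
&\phantom{:}=\frac1{kt}\int_{\delta(I)\le kt}|\W(I)\Delta(f,I)|^p\frac{dI}{\varphi(x)} .
\end{align*}
\end{definition}

The moduli of \cite{kls} are these quantities for $f^{(r)}$ and $\W(I)=((1-b)(1+a))^{r/2}$. For a general weight, the natural kernel is
\[
\Wm(I):=\min_{0\le i\le k}w(x_i).
\]

\begin{definition}
Let $E_-,E,E_+$ be adjacent nondegenerate intervals, in this order, with union $J$. We consider the following conditions, with a constant $A\ge1$:
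\begin{align}
\min\{w[E_-],w[E_+]\}\;v[E]&\le A|J| &&\text{if } J\subset[-1,1];\tag{P}\\
w[E]\,\min\{v[E_-],v[E_+]\}&\le A|J| &&\text{if } E\subset[-1,1],\ |J|\le1;\tag{F}\\
s^{1/p}w(y)&\le A\,w[y-s,y+s] &&\text{for a.e.\ $y$ and all } 0<s\le1.\tag{R}
\end{align}
\end{definition}

Conditions like (P) and (F) are known from weighted Poincar\'e inequalities \cite{cw} and from Hardy inequalities for functions vanishing at both ends \cite[Section 8]{ok}. They are also related to Sawyer's one-sided weights \cite{sa}. We do not use these connections.

Our main result is the following.

\begin{theorem}\label{main}
Let $1\le p<\infty$ and let $w$ be a weight.
\begin{enumerate}[\rm(i)]
\item If {\rm(P)}, {\rm(F)} and {\rm(R)} hold and $\W=\Wm$, then, for all $k\in\mathbb N$, $f\in L_{w,p}$ and $0<t\le2/k$,
\begin{equation}\label{chain}
c^{-1}K_k(f,t^k)_{w,p}\le\omega_k^*(f,t;\W)_p\le\omega_k(f,t;\W)_p\le cK_k(f,t^k)_{w,p},
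\end{equation}
where $c$ depends only on $k$ and $A$.
\item Conversely, suppose that \eqref{chain} holds for all $f\in L_{w,p}$ and $0<t\le t_0$, either for one $k\ge1$ with $\W=\Wm$, or for one $k\ge2$ with some kernel $\W$. Then {\rm(P)}, {\rm(F)} and {\rm(R)} hold for some $A$.
\end{enumerate}
\end{theorem}

Condition (R) forces $w$ to be bounded. It is exactly what can be dropped if only the averaged modulus is kept. Let
\[
\kappa(y,s):=1+w(y)s^{-1/q}V(y,\min\{2s,1/12\}),
\]
and define $\W_*:=\max\{\W_a,\W_b\}$, where, for $y\in\{a,b\}$,
\[
\frac1{\W_y(I)}:=v(y)+\frac1{\kappa(y,|I|)}\Bigl(|I|^{-1/q}v[I]+\sum_{x_i\ne y}v(x_i)\Bigr).
\]

\begin{theorem}\label{aver}
Let $1\le p<\infty$ and let $w$ be a weight.
\begin{enumerate}[\rm(i)]
\item If {\rm(P)} and {\rm(F)} hold and $\W=\W_*$, then, for all $k\in\mathbb N$, $f\in L_{w,p}$ and $0<t\le2/k$,
\begin{equation}\label{avereq}
c^{-1}K_k(f,t^k)_{w,p}\le\omega_k^*(f,t;\W)_p\le cK_k(f,t^k)_{w,p},
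\end{equation}
where $c$ depends only on $k$ and $A$.
\item Conversely, if \eqref{avereq} holds for all $f\in L_{w,p}$ and $0<t\le t_0$, for one $k\ge3$ and some kernel $\W$, then {\rm(P)} and {\rm(F)} hold for some $A$.
\end{enumerate}
\end{theorem}

For $p=\infty$ there is no averaging, and the conditions take a different form.

\begin{theorem}\label{infty}
Let $p=\infty$ and let $w$ be a weight. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every $k\in\mathbb N$, $\omega_k(f,t;\Wm)_\infty\sim K_k(f,t^k)_{w,\infty}$ uniformly in $f\in L_{w,\infty}$ and $0<t\le2/k$.
\item This holds for $k=1$ and $k=2$.
\item There are $A$, $\gamma<2$ and a null set $Z$ such that
\begin{align}
\int_a^b\frac v\varphi&\le A\max\{v(a),v(b)\}\int_a^b\frac1\varphi,&& a<b,\ \ a,b\in(-1,1)\setminus Z,\label{Hphi}\\
V(y,s)&\le A(s/r)^\gamma V(y,r),&& |y|<1,\ \ 0<r<s\le1/2.\label{D}
\end{align}
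\end{enumerate}
\end{theorem}

\begin{remark}
The conditions do not involve $k$, so the weights for which the theorem of \cite{kls} holds for all orders are identified for every $1\le p\le\infty$. We do not prove a converse for $\omega_k$ alone when $p<\infty$. Nor do we prove one for arbitrary kernels when $p=\infty$, or for the small orders excluded in Theorems~\ref{main}(ii) and \ref{aver}(ii).
\end{remark}

Parts (i) of Theorems~\ref{main} and \ref{aver} are proved in Sections~\ref{upper} and \ref{lower}, and parts (ii) in Section~\ref{nec}. Section~\ref{secinf} is devoted to Theorem~\ref{infty}, and Section~\ref{appl} to examples. In the proofs of sufficiency, constants $c$ depend only on $k$, $A$ and $\gamma$. We write $K(f,t)$ for $K_k(f,t^k)_{w,p}$.

\section{Auxiliary results}

Denote $d_I(u):=\dist(u,\{a,b\})$ and $\tau(z,s):=s/(\varphi(z)+\sqrt s)$.

\begin{proposition}\label{geo}
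Let $I\subset[-1,1]$ be an interval with center $x$.
\begin{enumerate}[\rm(i)]
\item $|I|\le2\varphi^2(x)$, and $|\varphi(y)-\varphi(z)|\le\sqrt{2|y-z|}$ for $y,z\in[-1,1]$.
\item $\varphi^2(u)\ge2\varphi^2(x)d_I(u)/|I|$ on $I$, and $\delta(I)\le\int_I1/\varphi\le2\delta(I)$.
\item Let $z\in[-1,1]$, $\dist(z,I)\le s$ and $\tau:=\tau(z,s)$. Then $\delta(I)\ge\frac\tau2\min\{1,|I|/s\}$. If $|I|\le s$, then also $\tau\varphi(x)\le2s$ and $\delta(I)\le5\tau\sqrt{|I|/s}$.
\item For fixed $h$, each node of $I_{x,h}$ has $x$-derivative in $[1/2,3/2]$ on $\Dom_{kh}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from $\varphi^2(x)\ge1-|x|$ and $|(\varphi^2)'|\le2$. Part (ii) follows from the concavity of $\varphi^2$ and the convexity of $1/\varphi$. If $|I|\le s$ in (iii), then $|\varphi(x)-\varphi(z)|\le\sqrt{3s}$, and so (i) gives
\[
\varphi(x)/2\le\varphi(z)+\sqrt s\le5\varphi(x)\sqrt{s/|I|}.
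\]
If $|I|>s$, apply this with $|I|$ in place of $s$ and note that $\tau(z,\cdot)$ increases. Finally, (iv) holds because $kh|\varphi'|\le1$ on $\Dom_{kh}$ (see \cite[Proposition 3.1]{kls}).
\end{proof}

The Peano kernel of $\Delta$ is a B-spline with equally spaced knots, so that
\begin{equation}\label{peano}
\Delta(g,I)=\int_IB_I\,g^{(k)},\qquad c^{-1}d_I^{k-1}\le B_I\le c\,d_I^{k-1}.
\end{equation}
If $k\ge2$, then $k-1\ge k/2$, and Proposition~\ref{geo}(ii) yields
\begin{equation}\label{diff}
|\Delta(g,I)|\le c\,\frac{\delta(I)^k}{|I|}\int_I\varphi^k|g^{(k)}|.
\end{equation}

We often use H\"older's inequality in the form $|E|\le w[E]v[E]$, $E\subset[-1,1]$. Applying (P) to the gap between two intervals, it gives the following.

\begin{lemma}\label{hull}
Assume {\rm(P)}. If $J$ is the convex hull of intervals $J_1,J_2$, and $|J|\le L\min_i|J_i|$, then
\begin{equation}\label{U}
v[J]\le(AL+2)\max\{v[J_1],v[J_2]\}.
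\end{equation}
\end{lemma}

Condition (F) is of weak type, but it improves itself.

\begin{lemma}\label{strong}
Assume {\rm(F)}. If $E\subset[-1,1]$ is an interval and $|E|\le s\le1/3$, then $\|wV(\cdot,s)\|_{L_p(E)}\le96As$.
\end{lemma}

\begin{proof}
Let $J=[\alpha,\beta]:=E+[-s,s]$, $L(y):=v[\alpha,y]$ and $R(y):=v[y,\beta]$. On $E$ we have $V(\cdot,s)\le\min\{L,R\}<\infty$. By symmetry, it suffices to show that $\|wL\|_{L_p(S)}\le16A|J|$, where $S:=\{y\in E:L(y)\le R(y)\}$.

For $n\in\mathbb Z$, put $y_n:=\sup\{y\in J:L(y)\le2^n\}$. Since $L$ is left continuous, $L(y_n)\le2^n$, and the interval $S_n:=S\cap\{2^n<L\le2^{n+1}\}$ lies in $(y_n,y_{n+1}]$. Suppose that $S_n\neq\emptyset$ and $y_{n+2}<\beta$. For small $\e>0$, the triangle inequality gives
\[
v[y_{n-1},y_n+\e]\ge2^{n-1},\qquad v[y_{n+1},y_{n+2}+\e]\ge2^{n+1}.
\]
Hence, by (F), $2^{n-1}w[S_n]\le A(y_{n+2}-y_{n-1})$. These $n$ contribute at most $12A|J|$. There are at most two other $n$ with $S_n\ne\emptyset$, and for them (F), applied with the whole of $J$, gives $2^nw[S_n]\le A|J|$.
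\end{proof}

\begin{lemma}\label{chainlem}
Let $y\in[-1,1]$ and $r_n:=2^{1-n}s$, $n\ge0$. Suppose that, for each $n$, one of the intervals $y\pm[2r_n,3r_n]$, say $J_n$, satisfies $v[J_n]\le\lambda r_n^{1/q}$. Suppose also that the convex hull $H_n$ of $J_n\cup J_{n+1}$ satisfies $v[H_n]\le A'\max\{v[J_n],v[J_{n+1}]\}$. Then $V(y,s)\le4A'\lambda s^{1/q}$.
\end{lemma}

\begin{proof}
The set $H:=\bigcup H_n$ is an interval of length at least $2s$ with $y$ in its closure, and $v[H]\le A'\lambda(\sum r_n)^{1/q}$.
\end{proof}

\begin{lemma}\label{point}
Assume {\rm(P)}, {\rm(F)} and {\rm(R)}. Then, for all windows with endpoints outside a fixed null set,
\begin{equation}\label{H}
|I|^{-1/q}v[I]\le c\max\{v(a),v(b)\},
\end{equation}
and $c^{-1}\Wm(I)\le\W_*(I)\le c\,\Wm(I)$.
\end{lemma}

\begin{proof}
Let (R) hold at $y$, and let $s\le1/12$. By (F), (R) and Lemma~\ref{hull} with $L=12$, Lemma~\ref{chainlem} applies with $\lambda=cv(y)$. Thus $V(y,s)\le cv(y)s^{1/q}$, and so $\kappa(y,\cdot)\le c$. Taking $s=|I|/24$ and $y=a,b$, and applying Lemma~\ref{hull} once more, we get \eqref{H}. The last assertion now follows from the definition of $\W_*$.
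\end{proof}

\section{Proof of Theorems \ref{main} and \ref{aver}: the upper estimate}\label{upper}

Let $p<\infty$, assume (F), and let $g$ be a function competing in $K(f,t)$. Put $H:=t^kw\varphi^k|g^{(k)}|$.

\begin{lemma}\label{mod}
There is $\tilde g$ such that $\|w(g-\tilde g)\|_p\le c\|H\|_p$ and
\[
|\Delta(\tilde g,I)|\le c\,|I|^{-1/q}v[I]\Bigl(\frac1{|I|}\int_IH^p\Bigr)^{1/p}\quad\text{if }\ \delta(I)\le kt .
\]
\end{lemma}

\begin{proof}
If $k\ge2$, take $\tilde g:=g$ and use \eqref{diff} and H\"older's inequality.

Let $k=1$, and put $s:=t^2/12\le1/3$. Let $\tilde g$ be continuous, equal to $g$ on $[-1+s,1-s]$, and constant on each of the two remaining intervals. If $u\in I$ and $|u|\le1-s$, then $\varphi^2(x)\le\varphi^2(u)+t\varphi(x)$, whence $\varphi(x)\le\varphi(u)+t\le c\varphi(u)$. So $|\Delta(\tilde g,I)|\le ct|I|^{-1}\int_I\varphi|g'|$, and H\"older's inequality applies as before.

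Next, let $s_j:=2^{-j}s$. If $y<-1+s_j$, then $v[y,-1+s_j]\le V(y,s_j)$, since $v[y-s_j,y]=\infty$. Hence, for $-1<y<-1+s$,
\[
|g(y)-\tilde g(y)|\le\|w\varphi g'\|_p\sum_{j\ge0,\ y<-1+s_j}s_{j+1}^{-1/2}V(y,s_j).
\]
By Lemma~\ref{strong}, the weighted norm of the sum is at most $c\sum s_j^{1/2}\le ct$. The other endpoint is treated in the same way.
\end{proof}

Put $G:=w|f-\tilde g|$. It is enough to bound the moduli by $c(\|G\|_p+\|H\|_p)$.

\medskip\noindent{\bf Part I: the modulus $\omega_k$.}
Under the assumptions of Theorem~\ref{main}(i), Lemma~\ref{mod} and \eqref{H} give, for each $h\le t$, a.e.\ $x$ and $I=I_{x,h}$,
\[
\Wm(I)|\Delta(f,I)|\le c\sum_iG(x_i)+c\Bigl(\frac1{|I|}\int_IH^p\Bigr)^{1/p}.
\]
The first sum is handled by Proposition~\ref{geo}(iv). If $u\in I_{x,h}$, then $|\int_u^x1/\varphi|\le2kh$, and therefore $\int_{\{x:\,u\in I_{x,h}\}}|I_{x,h}|^{-1}dx\le4$. By Fubini's theorem, the second term has norm at most $c\|H\|_p$.

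\medskip\noindent{\bf Part II: the modulus $\omega_k^*$.}
By symmetry, we only consider $\W_a$. Lemma~\ref{mod} gives
\[
\W_a(I)|\Delta(f,I)|\le cG(a)+c\kappa(a,|I|)\Bigl(\sum_{i\ge1}G(x_i)+\Bigl(\frac1{|I|}\int_IH^p\Bigr)^{1/p}\Bigr).
\]
For $s=2^{1-n}$, $n\ge0$, let $\mathcal F_s$ be the family of windows with $s/2<|I|\le s$ and $\delta(I)\le kt$. Let $\e_s(u):=\tau(u,s)/(kt)$ if this number is at most $4$, and $\e_s(u):=0$ otherwise. For $u\in I\in\mathcal F_s$, Proposition~\ref{geo}(iii) yields
\[
\frac1{kt\varphi(x)}=\frac{\delta(I)}{kt|I|}\le\frac{10\e_s(u)}s .
\]
Also, $\kappa(a,|I|)\le2\kappa(a,s)$, and $\int_{[u-s,u]\cap(-1,1)}\kappa(a,s)^p\,da\le c^ps$ by Lemma~\ref{strong}. We take for $u$ the point at which $G$ or $H$ is evaluated, and integrate in the other variables first. This shows that $\mathcal F_s$ contributes at most $c^p\int(G^p+H^p)\e_s$ to $\omega_k^*(f,t;\W_a)_p^p$. Since $\tau(u,2s)\ge\sqrt2\,\tau(u,s)$, we have $\sum_s\e_s\le c$, and the estimate follows.\qed

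\section{Proof of Theorems \ref{main} and \ref{aver}: the lower estimate}\label{lower}

In view of Lemma~\ref{point}, it suffices to treat $\W_*$, assuming (P) and (F). We follow the classical scheme of gluing local polynomials (cf.\ \cite[Chapter 6]{dl}). The difference is that each polynomial is borrowed from the nearby interval on which $v$ is smallest.

Let $n:=\lceil1500/(kt)\rceil$, $I_j:=[-\cos((j-1)\pi/n),-\cos(j\pi/n)]$ and $\ell_j:=|I_j|$, $1\le j\le n$. Then $\ell_{j\pm1}\le3\ell_j$ and $4\ell_j<1/12$. Put $\hat I_j:=(I_j+[-40\ell_j,40\ell_j])\cap[-1,1]$; it contains $I_i$ for $|i-j|\le3$. By Proposition~\ref{geo}, applied at the center of $I_j$ with $s=81\ell_j$,
\begin{equation}\label{part}
\delta(I)\le405\pi/n\le kt\quad\text{for } I\subset\hat I_j,\qquad t\varphi\le c\ell_j\quad\text{on }\hat I_j .
\end{equation}
In particular, $\int_{\hat I_j}1/\varphi\le c/n$, so the $\hat I_j$ have bounded overlap. Hence
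\begin{equation}\label{Om}
\sum_j\Omega_j^p\le c\,\omega_k^*(f,t;\W_*)_p^p,\quad\text{where}\quad\Omega_j^p:=\frac1{\ell_j}\int_{I\subset\hat I_j}|\W_*(I)\Delta(f,I)|^p\,dI .
\end{equation}

If $v[J]<\infty$, then $f\in L_1(J)$. Let $P_J$ be a polynomial of degree $<k$ of best $L_1(J)$ approximation to $f$. We use Whitney's inequality in its averaged form (\cite[Theorem 6.4.2]{dl} and \cite[Lemma 7.2]{pp}):
\begin{equation}\label{whit}
\|f-P_J\|_{L_1(J)}\le\frac c{|J|}\int_{I\subset J}|\Delta(f,I)|\,dI .
\end{equation}
If $J'\subset J$ and $|J|\le c|J'|$, equivalence of norms on polynomials gives
\begin{equation}\label{poly}
|P_J^{(i)}-P_{J'}^{(i)}|\le c|J|^{-1-i}\|f-P_J\|_{L_1(J)}\quad\text{on }J .
\end{equation}
Since $1/\W_*(I)\le|I|^{-1/q}v[I]+\sum_iv(x_i)$, the $L_q(dI)$ norm of $1/\W_*$ over $\{I\subset J\}$ is at most $c|J|^{1/q}v[J]$. So \eqref{whit} and H\"older's inequality yield
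\begin{equation}\label{whit2}
\|f-P_J\|_{L_1(J)}\le c\,\Omega_j\,v[J]\quad\text{if } J\subset\hat I_j,\ |J|\ge\ell_j .
\end{equation}

Let $j^*$ minimize $v[I_i]$ over $|i-j|\le2$, $1\le i\le n$, and set $(n+1)^*:=n^*$ and $Q_j:=P_{I_{j^*}}$. Define
\begin{equation}\label{glue}
g:=Q_j+\zeta_j(Q_{j+1}-Q_j)\quad\text{on }I_j,
\end{equation}
where $\zeta_j$ is smooth, increases from $0$ to $1$, is constant near the ends of $I_j$, and satisfies $|\zeta_j^{(i)}|\le c\ell_j^{-i}$ for $i\le k$.

Fix $y\in I_j\cap(-1,1)$, and put $s:=4\ell_j$ and $V:=V(y,s)<\infty$. Let $J_y$ be one of $[y-s,y]$, $[y,y+s]$ with $v[J_y]=V$. It lies in $[-1,1]$ and contains $I_{j-1}$ or $I_{j+1}$. Consequently, both $v[I_{j^*}]$ and $v[I_{(j+1)^*}]$ are at most $V$. By Lemma~\ref{hull}, the convex hull $J\subset\hat I_j$ of $J_y\cup I_{j^*}\cup I_{(j+1)^*}$ satisfies $v[J]\le cV$. From \eqref{poly} and \eqref{whit2} we get
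\begin{equation}\label{gy}
|g(y)-P_J(y)|+\ell_j^k|g^{(k)}(y)|\le c\,\Omega_jV/\ell_j .
\end{equation}

For $s/2<\ell<s$, let $I\subset J_y$ be the window of length $\ell$ with endpoint $y$. Then
\begin{equation}\label{fy}
|f(y)-P_J(y)|\le|\Delta(f,I)|+c\sum_{x_i\ne y}|f(x_i)-P_J(x_i)| .
\end{equation}
We average over $\ell$. By \eqref{whit2}, the mean of the last sum is at most $c\,\Omega_jV/\ell_j$. Since $\kappa(y,\ell)\ge w(y)\ell^{-1/q}V$,
\[
\frac{w(y)}{\W_*(I)}\le2+\frac{s^{1/q}}V\sum_{x_i\ne y}v(x_i),
\]
and the $L_q$ mean of the right side is at most $c$. Thus, by H\"older's inequality, the mean of $w(y)|\Delta(f,I)|$ is at most $cD(y)$, where $D(y)$ is the $L_p$ mean of $\W_*(I)|\Delta(f,I)|$. Clearly $\|D\|_{L_p(I_j)}\le c\,\Omega_j$. Together with \eqref{part} and \eqref{gy}, this gives
\[
w|f-g|+t^kw\varphi^k|g^{(k)}|\le cD+c\,\Omega_j\ell_j^{-1}wV(\cdot,4\ell_j)\quad\text{a.e.\ on }I_j .
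\]
By Lemma~\ref{strong}, the $L_p(I_j)$ norm of the right side is at most $c\,\Omega_j$. Summing over $j$ and using \eqref{Om} completes the proof.\qed

\section{Proof of Theorems \ref{main} and \ref{aver}: necessity}\label{nec}

In this section we assume the hypothesis of Theorem~\ref{main}(ii) or of Theorem~\ref{aver}(ii), with $t_0\le2/k$. In particular, \eqref{avereq} holds for $t\le t_0$. Positive constants $c$, $C$ may now depend on $k$, $p$, $w$, $t_0$ and the constants in the hypothesis. For a family $\mathcal A$ of windows, put
\[
N_s\mathcal A:=\Bigl(\frac1s\int_{I\in\mathcal A,\ |I|\le s}\W(I)^p\,dI\Bigr)^{1/p}.
\]

\begin{lemma}\label{test}
There are $s_0,\eta\in(0,1)$ such that, for $0<r\le s\le s_0$ and any interval $E$ with $|E|\le s$, the following hold.
\begin{enumerate}[\rm(a)]
\item $N_s\{I\text{ has a node in }E\}\le Cw[E]$.
\item $N_s\{I\text{ has a node in $E$, and }|I|\ge\eta s\}\ge cw[E]$.
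\item $N_s\{I\supset E+[-r,r]\}\le Cs(s/r)^{k-1}/v[E]$.
\item If $k\ge2$, $|z|\le1-2s$ and $Y:=\|v\,|\cdot-z|/s\|_{L_q[z-s,z+s]}$, then
\[
\Bigl(\frac1s\int_{z\in I,\ |I|\le s}\bigl(d_I(z)/s\bigr)^{(k-2)p}\,\W(I)^p\,dI\Bigr)^{1/p}\ge\frac{cs}Y .
\]
\item If \eqref{chain} holds, then $\W(I)\le C\Wm(I)$ for a.e.\ $I$ with $|I|\le s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s_0$ so that $5\sqrt{s_0}\le kt_0$. We may assume that $E\subset[-1,1]$. Let $m(t)$ be the integral of $\W^p\,dI/\varphi(x)$ over the windows with $\delta(I)\le kt$ that have a node in $E$. We first show that
\begin{equation}\label{marg}
c\,t\,w[E]^p\le m(t)\le C\,t\,w[E]^p,\qquad t\le t_0 .
\end{equation}

Split $E$ into $n$ equal parts. Let $f$ equal independent random signs on these parts, and $f=0$ off $E$. If $I$ has a node in $E$ and $|I|/k>|E|/n$, then $\mathbb E|\Delta(f,I)|^p\ge1$. As $K(f,t)\le w[E]$, letting $n\to\infty$ gives the upper bound. If \eqref{chain} holds, the same argument for a fixed $h$ gives $\int_{\{x:\,x_i\in E\}}\W(I_{x,h})^p\,dx\le Cw[E]^p$ for all intervals $E$. By Proposition~\ref{geo}(iv) and Lebesgue's differentiation theorem, (e) follows.

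For the lower bound, let $f_n:=\mathbf 1_E\operatorname{sgn}\sin(n\,\cdot)$, so that $K(f_n,t)^p\le Cm(t)/t$. Let $g_n$ attain $K(f_n,t)$ to within $1/n$. Both $g_n$ and $g_n^{(k)}$ are bounded in $L_{1,loc}$. By Helly's theorem, a subsequence of $g_n$ converges pointwise and locally boundedly. Along it, $\int_{E'}w^pf_n(f_n-g_n)\to w[E']^p$ for every compact interval $E'\subset E\cap(-1,1)$. By H\"older's inequality, $\limsup K(f_n,t)\ge w[E]$, and \eqref{marg} is proved.

Now fix $z\in E$, put $\tau:=\tau(z,s)$, and use Proposition~\ref{geo}(iii). With $kt=5\tau$, every window meeting $E$ with $|I|\le s$ satisfies $\delta(I)\le kt$ and $kt\varphi(x)\le10s$. So \eqref{marg} gives (a). By duality, there is $\psi\ge0$ supported in $E$ with $\int\psi=1$ and $\|w\psi\|_p\le2/v[E]$. If $g^{(k)}=\psi$, then $K(g,t)\le Cs^k/v[E]$, while $\Delta(g,I)\ge cr^{k-1}$ for $I\supset E+[-r,r]$ by \eqref{peano}. This gives (c).

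Next take $kt=\tau/3$. By \eqref{marg}, $m(t)-m(\theta t)\ge ctw[E]^p$ for a small constant $\theta$. A window meeting $E$ with $\theta kt<\delta(I)\le kt$ satisfies $\eta s\le|I|\le s$, where $\eta:=(\theta/15)^2$. For it, $1/\varphi(x)\le kt/(\eta s)$. This gives (b).

For (d), let $kt=\tau(z,s)/3$ and $f:=(\cdot-z)_+^{k-2}$. Note that $t\varphi\ge cs$ on $[z-s,z+s]$. We have $\Delta(f,I)=0$ unless $z\in I$, in which case $|\Delta(f,I)|\le Cd_I(z)^{k-2}$. So it suffices to show that $K(f,t)\ge cs^{k-1}/Y$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(u)=u$ for $|u|\le1/2$. Then $|\chi(u)|+|\chi^{(k)}(u)|\le C|u|$. With $\chi_s:=\chi((\cdot-z)/s)$, integration by parts gives, for any competing $g$,
\[
\frac{(k-2)!}s=\Bigl|\int f\chi_s^{(k)}\Bigr|\le CY\bigl(s^{-k}\|w(f-g)\|_p+\|wg^{(k)}\|_{L_p[z-s,z+s]}\bigr),
\]
as required.
\end{proof}

We deduce a version of (F) with gaps. Let $B_-,E,B_+$ lie, in this order, in an interval of length $\ell\le\eta s_0/4$, with $\dist(B_\pm,E)\ge r$. A window of length at least $4\ell$ with a node in $E$ contains one of $B_\pm+[-r,r]$. So (b) and (c), with $s=4\ell/\eta$, give
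\begin{equation}\label{gap}
w[E]\le\frac{C\ell(\ell/r)^{k-1}}{\min\{v[B_-],v[B_+]\}} .
\end{equation}

The next lemma is the main step. It excludes a short interval with large $v$ between two intervals with small $v$.

\begin{lemma}\label{barrier}
There are $C,s_1>0$ such that, for all $z$ and $\ell\le s_1$,
\[
M:=v[z-\ell,z+\ell]\le C\Lambda,\qquad\text{where}\quad\Lambda:=\max_\pm v\bigl[z\pm[\ell,5\ell]\bigr].
\]
\end{lemma}

\begin{proof}
Take $s_1:=\eta s_0/50$ and $H:=[z-\ell,z+\ell]$. We may assume that $\Lambda<\infty$, and then $M<\infty$.

If $k=1$, then $\W=\Wm$. We have $v\le\Lambda\ell^{-1/q}$ on at least half of each of the intervals $z\pm[2\ell,4\ell]$. Windows with endpoints in these two sets show that $N_{8\ell}\{I\supset H+[-\ell,\ell]\}\ge c\ell/\Lambda$, and (c) gives the result.

Let $k\ge2$. For $r\ge\ell$, define the continuous nondecreasing functions
\[
e_\pm(r):=\max_{\ell\le\rho\le r}w\bigl[z\pm[2\rho,4\rho]\bigr].
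\]

\smallskip\noindent{\sc Step 1.} There are constants $N\ge4$ and $C_1$ such that
\begin{equation}\label{grow}
e_\pm(r)\le\tfrac12e_\pm(Nr)+C_1r/M,\qquad\ell\le r\le s_0/(4N).
\end{equation}
We use a hole-filling argument. Fix $\rho\in[\ell,r]$ and put $F(u):=w[z+2\rho,z+u]^p$. Let $u\ge4\rho$, $s:=2u/\eta$ and $L:=1+2/\eta$. Consider a window with $2u\le|I|\le s$ and a node in $[z+2\rho,z+u]$. Either it contains $H+[-\rho,\rho]$, or its right endpoint lies in $[z+u,z+Lu]$. If $s\le s_0$, then (a), (b) and (c) give
\[
F(u)\le C\bigl(F(Lu)-F(u)\bigr)+C(u/\rho)^{kp}(\rho/M)^p .
\]
Thus $F(u)\le\theta F(Lu)+C(u/\rho)^{kp}(\rho/M)^p$ with $\theta:=C/(C+1)<1$. Iterating $n$ times,
\[
F(4\rho)\le\theta^nF(4L^n\rho)+C(n)(\rho/M)^p\le Cn\theta^ne_+(L^n\rho)^p+C(n)(\rho/M)^p .
\]
Choose $n\ge2$ with $Cn\theta^n\le2^{-p}$, and put $N:=L^n$. The proof for $e_-$ is symmetric.

\smallskip\noindent{\sc Step 2.} Let $B$ be sufficiently large. For either sign, and $\ell\le r\le s_1$,
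\begin{equation}\label{outer}
e_\pm(r)\ge Br/M\quad\Longrightarrow\quad v\bigl[z\pm[5r,10r]\bigr]\le C_2M/B .
\end{equation}
Indeed, if $B>2C_1$, then \eqref{grow} shows that the maximum defining $e_+(r)$ is attained at some $\rho\ge r/N$. Apply \eqref{gap} with $B_-=H$, $E=z+[2\rho,4\rho]$ and $B_+=z+[5r,10r]$. We get $\min\{M,v[B_+]\}\le C_2M/B$, and it remains to take $B>C_2$.

\smallskip\noindent{\sc Step 3.} Suppose that $M\ge B^2\Lambda$. We show that this is impossible if $B$ is large; the constants $C$ below do not depend on $B$. We have $e_\pm(\ell)\ge2\ell/\Lambda\ge2B^2\ell/M$. Let $T$ be the first $r>\ell$ at which $\min_\pm e_\pm(r)=Br/M$. By symmetry, we may assume that $e_+(T)=BT/M$. Then $T\ge2B\ell$.

Also $T\le s_1$. Otherwise \eqref{outer}, with $r=s_1$, would give $|z|\le1-10s_1$. Then $Bs_1\le Me_+(s_1)\le v[-1+s_1,1-s_1]\,\|w\|_p$, which is false for large $B$.

So the conclusion of \eqref{outer} holds for both signs and all $r\in[\ell,T]$. In particular, $|z|\le1-10T$. Put $z':=z+2\ell$, and let $Y$ be the quantity in (d) for $z'$ and $s=T$. Splitting into $[z-5\ell,z+5\ell]$ and the intervals $z\pm[5r,10r]$, $r=2^n\ell\le T$, we find
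\[
Y\le C\frac\ell T(M+2\Lambda)+C\sum_r\frac rT\,\frac MB\le\frac{CM}B .
\]
Let $X$ be the left side of the inequality in (d) for $z'$ and $s=T$. Then
\begin{equation}\label{Xlow}
X\ge cBT/M .
\end{equation}

On the other hand, iterating \eqref{grow} gives $e_+(N^{-n}T)\le2^{-n}(B+C_1)T/M$ as long as $N^{-n}T\ge\ell$. With $\sigma:=\log2/\log N$, summation over dyadic intervals yields
\begin{equation}\label{decay}
w[z',z+4r]\le C(r/T)^\sigma BT/M,\qquad\ell\le r\le T .
\end{equation}
Let $0<\e<1/2$ and $B\ge2/\e$, so that $\e T\ge4\ell$. We estimate the contributions to $X$ of the windows $I\ni z'$ with $|I|\le T$.

Those with $d_I(z')\ge2\e T$ contain $H+[-\e T,\e T]$. By (c), they contribute at most $C\e^{1-k}T/M$.

If $k\ge3$, the remaining windows carry a factor of at most $2\e$, and they have the node $b$ in $[z',z'+T]$. By (a) and \eqref{decay}, they contribute at most $C\e BT/M$.

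If $k=2$, then (e) is available. By (a) and \eqref{decay}, the windows with $b<z'+2\e T$ contribute at most $C\e^\sigma BT/M$. For those with $a>z'-2\e T$ we use $\W(I)\le Cw(b)$. They contribute at most $C\e^{1/p}w[z',z'+T]\le C\e^{1/p}BT/M$.

Comparing with \eqref{Xlow}, we obtain in all cases
\[
B\le C\e^{1-k}+C(\e^\sigma+\e^{1/p})B .
\]
Choosing first $\e$ small and then $B$ large gives a contradiction.
\end{proof}

We can now verify the three conditions.

\medskip\noindent{\bf Convex hulls.}
Let the convex hull $J$ of $J_1\cup J_2$ be sufficiently short, with $|J|\le12\min_i|J_i|$. We claim that
\begin{equation}\label{U2}
v[J]\le C\Lambda',\qquad\Lambda':=\max_iv[J_i].
\end{equation}
We may assume that $\Lambda'<\infty$, and that there is a gap $G$ between $J_1$ on the left and $J_2$ on the right. Let $E$ be the middle third of $J_1$, so that $w[E]\ge|E|/\Lambda'$. Let $B_-$ be the interval of length $2|J|$ adjoining $J_1$ on the left. By \eqref{gap}, either $v[G]\le C\Lambda'$ or $v[B_-]\le C\Lambda'$. The same alternative holds to the right of $J_2$. So either $v[G]\le C\Lambda'$ at once, or this follows from Lemma~\ref{barrier} applied to $G$.

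\medskip\noindent{\bf Conditions (P) and (F).}
Let $E\subset[-1,1]$ be a closed interval with $|E|\le s$, where $s$ is small. Bisect $E$ repeatedly, keeping each time the half with the larger $\int w^p$. The limit point $y\in E$ satisfies $w[y-r_n,y+r_n]\ge2^{-n/p}w[E]$ for $r_n=2^{1-n}s$. By \eqref{gap} and \eqref{U2}, Lemma~\ref{chainlem} applies with $\lambda=Cs^{1/p}/w[E]$. Hence
\[
V(y,s)\le Cs/w[E].
\]
With $s=|J|$, this gives (F) for short $J$. Applying it to $E_-$ and $E_+$, and then using \eqref{U2}, gives (P) for short $J$.

Next, (F) for short intervals, with $E=[-1,y]$, and the assumptions $w\in L_p$, $v\in L_{q,loc}$ show that $w[-1,y]\,v[y,1/2]\le C$ for $-1<y<1/2$. A symmetric inequality holds at the point $1$. These two inequalities give (F) for all remaining $J$, and also (P), after splitting $E$ at $0$. Theorem~\ref{aver}(ii) is proved.

\medskip\noindent{\bf Condition (R).}
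Assume \eqref{chain}, and let $E\ni y$ and $|E|\le s\le s_0$. If a node of $I$ lies in $E$, we use (e) to bound $\W(I)$ by a multiple of $w$ at another node, and we take these two nodes as variables of integration. Then (b) gives
\[
w[E]^p\le Cs^{-1}|E|\,w[y-2s,y+2s]^p .
\]
Shrinking $E$ to a Lebesgue point $y$ of $w^p$, we get (R) for small $s$, and hence for all $s\le1$. Theorem~\ref{main}(ii) is proved.\qed

\section{Proof of Theorem \ref{infty}}\label{secinf}

Here $q=1$, $v\ge1/\|w\|_\infty$ a.e., and $\omega_k(f,t):=\omega_k(f,t;\Wm)_\infty$. Since $\varphi^2\le2\varphi^2(x)$ on $I$, Proposition~\ref{geo}(ii) shows that \eqref{Hphi} implies \eqref{H} for $a,b\notin Z$. Given $y$, we denote by $J_r$ one of the intervals $[y-r,y]$, $[y,y+r]$ with $v[J_r]=V(y,r)$. Clearly, (i) implies (ii).

\medskip\noindent{\bf Part I: (iii) implies (i).}
The upper estimate follows from \eqref{Hphi} if $k=1$, and from \eqref{diff} and \eqref{H} if $k\ge2$.

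For the lower estimate, let $\omega_k(f,t)\le1$, and use the partition of Section~\ref{lower}. For a.e.\ window $I\subset\hat I_j$ we have $|\Delta(f,I)|\le\sum_iv(x_i)$. Call $u\notin Z$ \emph{regular} if this holds for a.e.\ such window with endpoint $u$. Almost all points are regular. Let $J\subset\hat I_j$ and $v[J]<\infty$. By \eqref{whit}, and by averaging \eqref{fy} over windows in the longer of the two parts into which $u$ divides $J$,
\begin{equation}\label{loc}
\|f-P_J\|_{L_1(J)}\le cv[J],\qquad|f(u)-P_J(u)|\le c\bigl(v(u)+v[J]/|J|\bigr)
\end{equation}
for regular $u\in J$.

Let $U:=I_{j-1}\cup I_j$, $2\le j\le n$, and $s:=4\ell_j$. Choose a regular $y\in U$ with $v(y)\le2\essinf_Uv$, and write $P_r:=P_{J_r}$. For $r\le r'\le\min\{2r,s\}$, we compare $P_r$ and $P_{r'}$ with $P_{J_r\cup J_{r'}}$ by \eqref{poly} and \eqref{loc}. This gives $|P_r^{(i)}(y)-P_{r'}^{(i)}(y)|\le cV(y,r')r^{-1-i}$. As $\gamma<2$, condition \eqref{D} allows us to sum over dyadic scales when $i\ge1$:
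\[
|P_r^{(i)}(y)-P_s^{(i)}(y)|\le cV(y,r)r^{-1-i},\qquad r\le s,\ i\ge1 .
\]
Put $Q_j:=P_s-P_s(y)+f(y)$. For a.e.\ $u\in U$ and $r:=|u-y|$, \eqref{H} shows that the interval $J$ spanned by $u$ and $J_r$ satisfies $V(y,r)\le v[J]\le crv(u)$. So \eqref{loc} and \eqref{poly} give $|f(u)-P_r(u)|\le cv(u)$. Taylor's formula at $y$ gives
\[
|P_r(u)-Q_j(u)|\le|P_r(y)-f(y)|+cV(y,r)/r\le cv(u).
\]
Thus $|f-Q_j|\le cv$ a.e.\ on $I_{j-1}\cup I_j$. Set $Q_1:=Q_2$ and $Q_{n+1}:=Q_n$.

Divide $I_j$ into thirds, and let $\mu$ be the larger of the essential infima of $v$ on the two outer thirds. By \eqref{H}, the mean of $v$ on the middle third is at most $c\mu$. Since $|Q_{j+1}-Q_j|\le cv$ a.e.\ on $I_j$, we get $\ell_j^i|(Q_{j+1}-Q_j)^{(i)}|\le c\mu$ on $I_j$. Define $g$ by \eqref{glue}, with $\zeta_j$ varying only on an outer third where $v\ge\mu$ a.e. Then $|f-g|+t^k\varphi^k|g^{(k)}|\le cv$ a.e., that is, $K(f,t)\le c$.

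\medskip\noindent{\bf Part II: (ii) implies (iii).}
Constants may now depend on $w$. Let $Z$ be the set where $v$ is not approximately continuous; all points at which $v$ is evaluated below are chosen outside $Z$. Take $k=1$ and $g'=(v/\varphi)\mathbf 1_{[-1+\e,1-\e]}$. Then $\omega_1(g,h)\le Ch$ with $C$ independent of $\e$. This gives \eqref{Hphi} for a.e.\ $(a,b)$, and so for all $a,b\notin Z$.

Fix $y$, and let $r\le1/2$. Applying \eqref{H} between $u$ and a point of $J_r$ where $v\le V(y,r)/r$, we get
\begin{equation}\label{H1}
V(y,|u-y|)\le C|u-y|\bigl(v(u)+V(y,r)/r\bigr),\qquad|u-y|\ge r .
\end{equation}
Choosing for $u$ one of two fixed points, one in $(1/2,1)$ and one in $(-1,-1/2)$, and recalling that $v$ is bounded below, we obtain
\begin{equation}\label{H2}
V(y,1/2)\le CV(y,r)/r .
\end{equation}
From now on $k=2$. For $u_0<u_1<u_2$, denote the difference of two divided differences by $\mathcal Lf:=f[u_1,u_2]-f[u_0,u_1]$, and put
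\[
\Gamma:=\frac{v(u_0)+v(u_1)}{u_1-u_0}+\frac{v(u_1)+v(u_2)}{u_2-u_1}.
\]

\smallskip\noindent{\sc Step 1.} There is $\e\in(0,1/4)$ with the following property. If $S\le1/2$, $2t=\tau(y,S)/3$ and $u_0,u_1,u_2\in U:=[y-\e S,y+\e S]\cap(-1,1)$, then
\begin{equation}\label{three}
|\mathcal Lf|\le C\Gamma\,\omega_2(f,t)\qquad\text{for continuous }f\in L_{w,\infty}.
\end{equation}
Indeed, $\mathcal Lg=\int\chi g''$ for a hat function $\chi\ge0$ supported on $[u_0,u_2]$. So $|\mathcal Lf|\le\max\{\Gamma,X\}K(f,t)$, where $X:=t^{-2}\int\chi v\varphi^{-2}$. If $f_0'':=t^{-2}v\varphi^{-2}\mathbf 1_{[u_0,u_2]}$, then $\mathcal Lf_0=X$. It suffices to show that $K(f_0,t)\le1/2$, because then $X\le\Gamma$.

Let $I$ meet $U$ and $\delta(I)\le2t$, and put $\lambda:=\max\{v(a),v(b)\}$. By \eqref{diff},
\[
|\Delta(f_0,I)|\le C(\delta(I)/t)^2\,v[I\cap U]/|I| .
\]
If $|I|\le\sqrt\e S$, this is at most $C\sqrt\e\lambda$, by \eqref{H} and Proposition~\ref{geo}(iii). Otherwise, let $\rho=2^n\e S\le|I|$, $n\ge0$. If $a\ge y-2\rho$, put $a':=a$. If not, choose $a'\in[y-2\rho,y-\rho]$ where $v$ is at most its mean over that interval. Choose $b'$ symmetrically. Then \eqref{H} on $[a',b']$ gives
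\[
v[I\cap U]\le C\rho\lambda+C\int_{I\cap\{\rho\le|u-y|\le2\rho\}}v(u)\,du .
\]
Summing over $n$, we get $v[I\cap U]\le C\lambda|I|/\log(1/\e)$. Hence $K(f_0,t)\le C\omega_2(f_0,t)\le C/\log(1/\e)$, which is at most $1/2$ for small $\e$.

\smallskip\noindent{\sc Step 2.} Let $\sigma(\rho):=V(y,\rho)/\rho^2$. If $r<R\le\e/2$ and $\sigma\ge\alpha>0$ on $[r,R]$, then
\begin{equation}\label{log}
\alpha\log(R/r)\le C\bigl(\sigma(r)+\sigma(R)\bigr).
\end{equation}
To see this, put $S:=R/\e$. Since $V(y,\cdot)$ is nondecreasing, $\sigma\ge\e^2\alpha/4$ on $[r,2S]$. By \eqref{H1}, there is $C_0\ge4$ such that
\[
v(u)\ge c\alpha|u-y|\quad\text{for}\quad\rho_0:=C_0r\sigma(r)/\alpha\le|u-y|\le2S .
\]
Since $\alpha\log(2\rho_0/r)\le2C_0\sigma(r)$, we may assume that $\rho_0<R/2$, and we only have to bound $\mu:=\alpha\log(R/(2\rho_0))$. Let
\[
f(u):=\alpha(u-y)\log_+\frac R{2\max\{|u-y|,\rho_0\}},
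\]
and let $t$ be as in Step 1. Suppose that $\delta(I)\le2t$ and $\Delta(f,I)\ne0$. Then $|I|\le S$, and $d:=\max\{|a-y|,|b-y|\}$ lies in $(\rho_0,2S]$. On $I$, the function $f$ differs from $\alpha(u-y)\log_+(R/(2d))$ by at most $\alpha d$. Hence $|\Delta(f,I)|\le4\alpha d\le C\max\{v(a),v(b)\}$, and so $\omega_2(f,t)\le C$.

Choose one point in each outer third of $J_r$ where $v\le3r\sigma(r)$. Choose a third point in $J_R$, at distance at least $R/2$ from $y$, where $v\le2R\sigma(R)$. For these points, $\Gamma\le C(\sigma(r)+\sigma(R))$. One of the two divided differences equals $\mu$, and the other has modulus at most $\mu r/(R/2-r)\le\mu/3$. Now \eqref{three} gives \eqref{log}.

\smallskip\noindent{\sc Step 3.} Let $L>2$ and $Lr\le s_2$, where $s_2\le\e/2$ is a small constant independent of $L$. Put $m:=\inf_{[r,Lr]}\sigma>0$, and choose $r'\in[r,Lr]$ with $\sigma(r')\le2m$. By \eqref{H2}, $\sigma(\e/2)\le Cr'm\le m/2$ if $s_2$ is small enough. Let
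\[
R:=\inf\{\rho\ge Lr:\sigma(\rho)\le m/2\}\le\e/2 .
\]
As $V(y,\cdot)$ is nondecreasing, $\sigma(R)=m/2$, $R>Lr$, and $\sigma\ge m/2$ on $[r,R]$. By \eqref{log} on $[r',R]$, we have $R\le Cr'\le CLr$, so that $\sigma(Lr)\le(R/(Lr))^2\sigma(R)\le Cm$. By \eqref{log} on $[r,R]$, we have $m\log L\le C\sigma(r)$. Thus $\sigma(Lr)\le\sigma(r)/2$ for a fixed large $L$. Iteration gives \eqref{D} with $\gamma=2-\log_L2$ for $s\le s_2$, and \eqref{H2} covers $s>s_2$.\qed

\section{Applications to particular weights}\label{appl}

Conditions (P) and (F) hold, with constant $2A$, whenever
\begin{equation}\label{one}
w[y_0,y_1]\,v[y_1,y_2]\le A(y_2-y_0),\qquad-1\le y_0<y_1<y_2\le1/2,
\end{equation}
holds for both $w$ and $w(-\,\cdot)$. For (F), note that $J$ lies in $(-\infty,1/2]$ or in $[-1/2,\infty)$. For (P), split $E$ at $0$ if it lies in neither of these half-lines. In particular, Theorem~\ref{aver} applies to every Muckenhoupt weight, that is, whenever $w[J]v[J]\le A|J|$ for all $J\subset[-1,1]$.

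\begin{corollary}\label{uni}
Let $w>0$ be nondecreasing on $(-1,0]$ and nonincreasing on $[0,1)$. Then, for $1\le p\le\infty$, $k\in\mathbb N$ and $0<t\le2/k$,
\[
K_k(f,t^k)_{w,p}\sim\omega_k(f,t;\Wm)_p,
\]
and \eqref{chain} holds if $p<\infty$. The constants depend only on $k$ and $A:=w(0)/\min_\pm w(\pm1/2)$.
\end{corollary}

\begin{proof}
We have $w(u)\le Aw(y)$ for $u<y\le1/2$, and symmetrically. This gives \eqref{one}, (R) with constant $2A$, and \eqref{D} with $\gamma=1$. Inequality \eqref{Hphi} is obvious.
\end{proof}

Thus $\exp(-(1-x^2)^{-\alpha})$, and weights of any faster decay, need no endpoint terms.

\begin{corollary}
Let $1\le p<\infty$, $\alpha,\beta>-1/p$, $w(u)=(1-u)^\alpha(1+u)^\beta$ and $\W(I)=(1-b)^\alpha(1+a)^\beta$. Then \eqref{avereq} holds for $0<t\le1/k$, with $c=c(k,p,\alpha,\beta)$. If $\min\{\alpha,\beta\}<0$ and $k\ge2$, then no kernel satisfies \eqref{chain}.
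\end{corollary}

\begin{proof}
Constants here depend on $k,p,\alpha,\beta$. If $\beta\ge0$, then \eqref{one} follows as in Corollary~\ref{uni}. If $\beta<0$, it holds because the $L_p$ mean of $w$ on $[y_0,y_2]$ is at most $cw(y_2)$, while $v\le cv(y_2)$ there. The other endpoint is symmetric. By Theorem~\ref{aver}, it remains to check that $\W_*(I)\sim\W(I)$ for $\delta(I)\le1$.

We may assume that $x\le0$. Then $b\le1/2$ and $\W(I)\sim w(a)$. If $\beta\ge0$, then $\kappa\le c$ at $a$ and at $b$, and $v\le cv(a)$ on $I$, so $\W_*(I)\sim w(a)$. If $\beta<0$, then $\W_*(I)\le\max\{w(a),w(b)\}\le cw(a)$. Moreover, $v\le cv(b)$ on $I$. Also, $v\ge cv(b)$ on the right half of each of the two intervals entering $\kappa(a,|I|)$, provided that it lies in $[-1,1]$. Hence $\kappa(a,|I|)\ge cw(a)v(b)$, and $\W_a(I)\ge cw(a)$.

The last assertion follows from Theorem~\ref{main}(ii), since an unbounded weight violates (R).
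\end{proof}

The kernel in this corollary is the one introduced in \cite{kls2}. So the averaged modulus of that paper describes the $K$-functional in the whole range $\alpha,\beta>-1/p$, although the modulus defined by the supremum does not.

Finally, let $\alpha,\beta\ge0$. Then $w$ is equivalent to a weight from Corollary~\ref{uni}, $\W\le\Wm$ on all windows, and $\W\sim\Wm$ when $\delta(I)\le1$. Since $K(f,t)\le2^kK(f,t/2)$ and $\omega_k^*(f,t/2;\W)_p\le2\omega_k^*(f,t;\W)_p$, we recover \cite[Corollary 1.7]{kls2} for all $t\le2/k$. Taking $\alpha=\beta=r/2$ and $f^{(r)}$ in place of $f$, we recover \cite[Theorem 2.7]{kls}.

\end{document}
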